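\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\hor}{{\parallel}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{One large jump and Weyl's inequality\\ for Brown measures of free sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the tail of the Brown measure of a sum of free normal random elements. Away from the origin, this measure can be matched with the sum of the laws of the summands by moving points through an explicit distance. The comparison loses no mass, requires no regularity of the tails, and has a constant independent of the laws and of the number of summands. Hence the principle of one large jump holds for these non-normal sums whenever the common law of the summands has a regularly varying tail, or is long-tailed with finite variance. The same method proves Weyl's perturbation inequality for Brown measures: if $x$ is normal and $y$ is any bounded operator free from $x$, then the $\infty$-Wasserstein distance between the Brown measures of $x+y$ and $x$ is at most an absolute constant times $\|y\|$. This is false without freeness. The proofs use subordination in the three-dimensional upper half space to obtain a conservation law whose flux is controlled by the local mass.
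\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(\mathcal A,\tau)$ be a tracial $W^*$-probability space. By a \emph{random element} we mean a closed, densely defined operator $x$ affiliated with $\mathcal A$ such that $\tau(\log^+|x|)<\infty$. Random elements form a $*$-algebra. They are called \emph{free} if the von Neumann algebras that they generate are free. The function $z\mapsto\tau(\log|x-z|)$ is subharmonic on $\C$, and
\[
\mu_x=\frac1{2\pi}\Delta\,\tau(\log|x-z|)
\]
is a probability measure, the \emph{Brown measure} of $x$; see Brown \cite{Brown} and Haagerup and Schultz \cite{HS}. For a matrix it is the distribution of the eigenvalues. For a normal element it is the law given by the spectral theorem. It describes the limiting spectrum of many non-Hermitian random matrices \cite{Sn,HZ,Han,CKMYZ}.

If $x_1,\dots,x_n$ are free and self-adjoint, the law of their sum is the free convolution of their laws. Hazra and Maulik \cite{HM} called a law $\mu$ on $[0,\infty)$ free subexponential if $\mu^{\boxplus n}(r,\infty)\sim n\mu(r,\infty)$ for every $n$, and proved that laws with regularly varying tails have this property. This is the free form of the principle of one large jump: a large spectral value of the sum comes from a single summand. Kitagawa \cite{Kit} recently compared the two tails up to a dilation by $1+\eps$, and thereby covered consistently varying tails. Infinitely divisible laws and multiplicative convolutions were treated in \cite{CCH,KS}. All these results concern laws on the real line.

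For laws on the plane the question is of a different nature. A sum of free normal elements is in general not normal, the simplest example being $a+ib$ with $a,b$ free and self-adjoint. There is no minimax principle for its spectrum, and neither a perturbation of small norm nor one of small rank need have a small effect on a Brown measure. Belinschi, \'Sniady and Speicher \cite{BSS} gave an algorithm for the Brown measure of a free sum and asked for its qualitative properties. Detailed descriptions are available when one summand has a special form: $R$-diagonal \cite{HL,BL,BZ}, semicircular or elliptic \cite{HH,Ho,Zhong,BYZ}, or free Poisson \cite{LNSZ}. To our knowledge, the tail has not been determined for general normal summands, even under regular variation.

For a measure $\mu$ on $\C$ write $\overline\mu(r)=\mu\{|z|>r\}$.

\begin{definition}
Let $\mu$ be a law on $\C$ with unbounded support and $\int\log^+|z|\,d\mu<\infty$, and let $S_n$ be the sum of $n$ free normal elements with law $\mu$. We call $\mu$ \emph{free subexponential} if $\overline{\mu_{S_n}}(r)\sim n\overline\mu(r)$ as $r\to\infty$, for every $n$.
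\end{definition}

Our first main result is a form of the principle of one large jump which holds for all laws. It compares the masses of general sets, and the summands need not have the same law. Put $E^\rho=\{z:\dist(z,E)<\rho\}$.

\begin{theorem}\label{thm:jump}
There is an absolute constant $K$ with the following property. Let $x_1,\dots,x_n$ be free normal random elements with laws $\mu_1,\dots,\mu_n$. Put $S=x_1+\dots+x_n$, $\nu=\mu_1+\dots+\mu_n$ and
\[
\lambda(r)=\sum_{i=1}^n\Bigl|\int_{|w|\le r/2}w\,d\mu_i(w)\Bigr|
+\frac1r\int_{|w|\le r/2}|w|^2\,d\nu(w)+r\sqrt{\overline\nu(r/2)}.
\]
Suppose that a Borel set $E\subset\C\setminus\{0\}$ and a number $\rho>0$ satisfy $\lambda(|z|)\le\rho\le|z|/K$ for all $z\in\partial E$. Then
\[
\mu_S(E)\le\nu(E^{K\rho})\qquad\text{and}\qquad\nu(E)\le\mu_S(E^{K\rho}).
\]
\end{theorem}

By dominated convergence, $\lambda(r)=o(r)$ for any choice of the laws. The inequalities have no error term, so they remain informative however small the masses are.

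\begin{corollary}\label{cor:general}
In the setting of Theorem \ref{thm:jump} the following statements hold.
\begin{enumerate}
\item[(i)] For $a\in(0,1)$ and all large $r$, $\overline\nu((1+a)r)\le\overline{\mu_S}(r)\le\overline\nu((1-a)r)$.
\item[(ii)] For any constants $c_r>0$, the measures $c_r\mu_S(r\,\cdot)$ converge vaguely on $\C\setminus\{0\}$ as $r\to\infty$ if and only if the measures $c_r\nu(r\,\cdot)$ do, and the limits agree.
\item[(iii)] Suppose that each $\mu_i$ has finite variance and mean $m_i$. Let $\widetilde\nu$ be the sum of the laws of $x_i+\sum_{j\ne i}m_j$, $1\le i\le n$. For every $a>0$ there is $r$ such that $\mu_S(E)\le\widetilde\nu(E^a)$ and $\widetilde\nu(E)\le\mu_S(E^a)$ for all Borel sets $E\subset\{|z|>r\}$.
\end{enumerate}
\end{corollary}

Thus bivariate regular variation, including its angular measure, passes from $\nu$ to $\mu_S$ and back. For identically distributed summands we obtain the following.

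\begin{corollary}\label{cor:subexp}
A law $\mu$ on $\C$ with unbounded support and a finite logarithmic moment is free subexponential in each of the following cases:
\begin{enumerate}
\item[(i)] its tail is consistently varying, that is, $\lim_{a\downarrow0}\limsup_{r\to\infty}\overline\mu((1-a)r)/\overline\mu(r)=1$;
\item[(ii)] it has finite variance and is long-tailed, that is, $\overline\mu(r+1)\sim\overline\mu(r)$.
\end{enumerate}
Moreover, if $\mu$ is any law with mean zero and variance $\sigma^2\in(0,\infty)$, then for all $n$ and all $r\ge5K\sigma\sqrt n$,
\begin{equation}\label{eq:uniform}
n\,\overline\mu(r+5K\sigma\sqrt n)\le\overline{\mu_{S_n}}(r)\le n\,\overline\mu(r-5K\sigma\sqrt n).
\end{equation}
\end{corollary}

Case (i) includes regularly varying tails, and case (ii) includes lognormal and heavy Weibull tails with an arbitrary angular part. For a centered, regularly varying law of index $-\alpha<-2$, \eqref{eq:uniform} gives the one jump approximation as soon as $r/\sqrt n\to\infty$. For classical sums the threshold is of order $\sqrt{n\log n}$ \cite{Nag}.

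The second main result concerns the whole spectrum. By Weyl's inequality, the eigenvalues of two Hermitian matrices can be matched within the norm of their difference. Bhatia, Davis and McIntosh \cite{BDM} extended this, up to an absolute constant, to two normal matrices. If only one of the matrices is normal, there is no bound independent of the dimension \cite{Kahan}. Freeness restores the inequality.

\begin{theorem}\label{thm:weyl}
There is an absolute constant $K$ with the following property. Let $x$ be a normal random element, and let $y\in\mathcal A$ be any bounded operator free from $x$. Then there is a coupling $(Z,Z')$ of $\mu_x$ and $\mu_{x+y}$ such that
\[
|Z-Z'|\le K\|y\|\qquad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
Freeness is needed in Theorem \ref{thm:weyl}, as the following classical example shows (cf.\ \cite{Kahan}). Let $A$ be the nilpotent $N\times N$ matrix with entries $1/(k-j)$ for $k>j$ and zeros elsewhere. Hilbert's inequality gives $\|\Im A\|\le\pi/2$. Testing on the constant vector shows that $\Re A$ has an eigenvalue at least $\log N-1$.
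\end{remark}

\begin{remark}
Normality is needed in Theorem \ref{thm:jump}. The quotient $x$ of two free circular elements is $R$-diagonal, its symmetrized singular value law is Cauchy, and $\overline{\mu_x}(r)=(1+r^2)^{-1}$. Hence a sum of $n$ free copies is distributed as $nx$; see \cite[Sections 3 and 5]{HS}. The ratio of the tails tends to $n^2$.

The square root in $\lambda$ is also of the correct order. If $e,f$ are free projections of trace $\alpha\le1/2$, the spectrum of $r(e+f)$ contains the interval with center $r$ and radius $2r\sqrt{\alpha(1-\alpha)}$.
\end{remark}

We regularize the logarithmic potential by a height parameter, so that it becomes a function on the upper half space of $\R^3$. This is the Hermitian reduction used in \cite{BSS}, in the quaternionic form of Jarosz and Nowak \cite{JN}. Above a certain Lipschitz graph, the subordination functions differ from the identity by maps with small Lipschitz constant. Graphs play a related role in Biane's study of semicircular perturbations \cite{Biane} and in \cite{HH,Zhong}. On our graph the potential can be compared with the Cauchy transforms of the summands. Below it, freeness and normality control the small singular values. This expresses the difference of two measures through a small flux. Passing from a flux to a matching is an idea of Sodin and Tsirelson \cite{ST}, who compared a measure with Lebesgue measure. Here the masses have no lower bound, and an additional selection of discs is required.

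Section \ref{sec:transforms} introduces the transforms and states the two key estimates, Theorems \ref{thm:gauge} and \ref{thm:flux}. Section \ref{sec:matching} deduces the results above from them. The two estimates are proved in Sections \ref{sec:region} and \ref{sec:flux}, respectively.

\section{Transforms on the upper half space and their properties}\label{sec:transforms}

\subsection{Notation}

We write $q\in\R^3=\C\times\R$ as $(q_\hor,q_\perp)$, call $q_\perp$ its height, and identify $w\in\C$ with $(w,0)$. Let $\HH=\C\times(0,\infty)$. The inversion $\iota(q)=q/|q|^2$ satisfies
\begin{equation}\label{eq:inversion}
|\iota(q)-\iota(q')|=\frac{|q-q'|}{|q|\,|q'|}.
\end{equation}
The closed disc in $\C$ with center $z$ and radius $t$ is $B(z,t)$. Integrals over planar sets with no measure indicated are taken with respect to area. The letters $C,c$ denote positive absolute constants, and $A\asymp A'$ means $cA\le A'\le CA$. The phrases ``sufficiently small'' and ``sufficiently large'' also refer to absolute constants. In particular, none of these depends on $n$.

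\subsection{The regularized potential and its gradient}

For a random element $x$ and $q=(z,s)\in\HH$, put
\[
L_x(q)=\tfrac12\tau\bigl(\log(|x-z|^2+s^2)\bigr),\qquad T_x(q)=\tau\bigl((|x-z|^2+s^2)^{-1}\bigr).
\]
As $s\downarrow0$, $L_x(z,s)$ decreases to $L_x(z,0)=\tau(\log|x-z|)$. The function $L_x$ is continuously differentiable on $\HH$ (see \cite[Section 2]{HS}), with gradient
\[
g_x(q)=\Bigl(\tau\bigl((z-x)(|x-z|^2+s^2)^{-1}\bigr),\ sT_x(q)\Bigr).
\]
We define
\[
F_x=\iota(g_x),\qquad h_x(q)=F_x(q)-q,\qquad\Theta_x=T_x|F_x|^2-1.
\]
Note that $h_x(q)_\perp=s\Theta_x(q)$.

These are operator-valued transforms in disguise. Associate with $q$ and $x$ the matrices
\[
\mathbf q=\begin{pmatrix}is&z\\ \bar z&is\end{pmatrix},\qquad
\mathbf x=\begin{pmatrix}0&x\\ x^*&0\end{pmatrix}.
\]
Boldface will denote the same real-linear correspondence for other vectors of $\R^3$. We have $\mathbf q^*\mathbf q=|q|^2$. Let $\E=\mathrm{id}\otimes\tau$, and let $\|\cdot\|_2$ be the norm given by the normalized trace of $M_2(\mathcal A)$. The resolvent $\mathbf r=(\mathbf q-\mathbf x)^{-1}$ has norm at most $1/s$, and block inversion gives
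\[
\E\mathbf r=\mathbf g^*=\mathbf F^{-1},\qquad\|\mathbf r\|_2^2=T_x(q),\qquad\|\mathbf r-\E\mathbf r\|_2^2=T_x(q)-|g_x(q)|^2.
\]
In particular, $|g_x|^2\le T_x\le s^{-2}$ and $\Theta_x\ge0$.

\begin{lemma}\label{lem:pick}
For every random element $x$ the following statements hold.
\begin{enumerate}
\item[(i)] For $q,q'\in\HH$,
\[
|g_x(q)-g_x(q')|\le\sqrt{T_x(q)T_x(q')}\,|q-q'|,\quad
|h_x(q)-h_x(q')|\le\sqrt{\Theta_x(q)\Theta_x(q')}\,|q-q'|.
\]
\item[(ii)] If $W$ is $T_x$ or $\Theta_x$, then $W(z,s)$ is nonincreasing in $s$, and $W(z',s)\le e^{|z-z'|/s}W(z,s)$.
\item[(iii)] Fix $a>0$. As $q\to\infty$ with $q_\perp\ge a|q|$, we have $|F_x(q)|\sim|q|$ and $\Theta_x(q)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let primes denote values at $q'$. The resolvent identity gives
\[
\E\mathbf r'-\E\mathbf r=\E[\mathbf r(\mathbf q-\mathbf q')\mathbf r'],\qquad
\mathbf h-\mathbf h'=\mathbf F\,\E\bigl[(\mathbf r-\E\mathbf r)(\mathbf q-\mathbf q')(\mathbf r'-\E\mathbf r')\bigr]\mathbf F'.
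\]
The left sides, as well as $\mathbf F$, $\mathbf F'$ and $\mathbf q-\mathbf q'$, are multiples of unitary matrices. So (i) follows from the Cauchy--Schwarz inequality. Taking heights in (i), we find that $sW$ is locally Lipschitz with $|\nabla(sW)|\le W$. Hence $\partial_sW\le0$ and $|\nabla_zW|\le W/s$, which gives (ii). In the setting of (iii), $\mathbf q\mathbf r=1+\mathbf x\mathbf r$ is bounded by $1/a$ and tends to $1$ in measure, and thus in $\|\cdot\|_2$. Therefore $|q|^2T_x\to1$ and $|q||g_x|\to1$.
\end{proof}

If $x$ is normal with law $\mu$, then $g_x(q)=\int\iota(q-w)\,d\mu(w)$ and $T_x(q)=\int|q-w|^{-2}\,d\mu(w)$. So $T_x-|g_x|^2$ is the variance of the vector $\iota(q-w)$. Comparing it with the mean square distance from $\iota(q+a)$, and using \eqref{eq:inversion}, we get
\begin{equation}\label{eq:variance}
\Theta_x(q)\le\frac{|F_x(q)|^2}{|q+a|^2}\int\frac{|w+a|^2}{|q-w|^2}\,d\mu(w)\qquad(a\in\R^3,\ a\ne-q),
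\end{equation}
with equality for $a=h_x(q)$.

\subsection{Subordination}

In this subsection $x_1,\dots,x_n$ are free random elements, each of which is normal or bounded, and $S$ is their sum. We abbreviate $F_{x_i}$ to $F_i$, and similarly for the other transforms.

\begin{proposition}\label{prop:sub}
For $p\in\HH$, the system
\begin{equation}\label{eq:system}
\omega_i=p+\sum_{j\ne i}h_j(\omega_j),\qquad1\le i\le n,
\end{equation}
has a unique solution in $\HH^n$. It depends continuously on $p$, and for every $i$,
\begin{equation}\label{eq:sub}
F_S(p)=F_i(\omega_i)=p+\sum_jh_j(\omega_j).
\end{equation}
\end{proposition}

\begin{proof}
We use \cite[Theorem 2.2]{BMS}. For two bounded self-adjoint variables which are free over a unital $C^*$-algebra, and for $p$ with strictly positive imaginary part, that theorem provides operator-valued $\omega_1,\omega_2$ satisfying \eqref{eq:system} and \eqref{eq:sub}. Here $F$ is the inverse of the operator-valued Cauchy transform and $h=F-\mathrm{id}$. Moreover, $\omega_1$ is the limit of the iterates of $w\mapsto p+h_2(p+h_1(w))$. We apply it to $\mathbf x_1,\mathbf x_2$, which are free over $M_2(\C)$. The iteration preserves the set of matrices $\mathbf q$ with $q_\perp\ge p_\perp$. This proves existence for two bounded summands, and induction gives it for $n$ bounded summands.

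In general, replace each unbounded $x_i$ by $x_i1_{\{|x_i|\le k\}}$. The resolvents change by operators whose supports have trace tending to zero as $k\to\infty$. So the transforms $g$ of the summands and of the sum converge uniformly on $\{q_\perp\ge p_\perp\}$. On this set $g_i(q)\to0$ as $q\to\infty$, by dominated convergence if $x_i$ is normal and trivially if $x_i$ is bounded. Since $g_S(p)\ne0$, the approximating solutions stay bounded. Any limit point satisfies \eqref{eq:system} and \eqref{eq:sub}.

Now take solutions of \eqref{eq:system} at $p=(z,s)$ and $p'=(z',s')$, with heights $s_i,s_i'$. Let $i$ attain the maximum $A$ of $|\omega_i-\omega_i'|/\sqrt{s_is_i'}$. We have $s_i-s=\sum_{j\ne i}\Theta_j(\omega_j)s_j$. So Lemma \ref{lem:pick}(i) and the Cauchy--Schwarz inequality give
\[
A\sqrt{s_is_i'}\le|p-p'|+A\sqrt{(s_i-s)(s_i'-s')}\le|p-p'|+A\bigl(\sqrt{s_is_i'}-\sqrt{ss'}\bigr).
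\]
Thus $A\le|p-p'|/\sqrt{ss'}$. This proves uniqueness, and also continuity because $s_j\le F_S(p)_\perp$ for all $j$.
\end{proof}

Put $\theta_i=\Theta_i(\omega_i(p))$ and $\gamma_i=(1+\theta_i)\sum_{j\ne i}\theta_j$. Taking heights in \eqref{eq:sub}, we obtain
\begin{equation}\label{eq:heights}
\sum_j\frac{\theta_j}{1+\theta_j}=\frac{\Theta_S(p)}{1+\Theta_S(p)}<1.
\end{equation}
It follows that
\begin{equation}\label{eq:thetas}
\sum_j\theta_j\le\Theta_S(p)\le2\sum_j\theta_j\qquad\text{whenever }\sum_j\theta_j\le\tfrac12,
\end{equation}
and that the first inequality always holds. We say that the index $i$ \emph{leads} at $p$ if $\sum_{j\ne i}\theta_j\le1/2$. In the next lemma primes denote values at a second point $p'\in\HH$.

\begin{lemma}\label{lem:stability}
\begin{enumerate}
\item[(i)] If $i$ leads at $p$, then $\gamma_i\le3/2$. If no index leads at $p$, then $\theta_i\le2$ and $\gamma_i\le9$ for all $i$.
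\item[(ii)] If $\gamma_i\gamma_i'\le1/4$, then
\[
|(\omega_i-p)-(\omega_i'-p')|\le2\sqrt{\gamma_i\gamma_i'}\,|p-p'|,\qquad
|F_S(p)-F_S(p')|\le2\bigl(1+\sqrt{\theta_i\theta_i'}\bigr)|p-p'|.
\]
\item[(iii)] If $i$ leads at both $p$ and $p'$, then $|p-p'|\le4|\omega_i-\omega_i'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:heights}, $\sum_{j\ne i}\theta_j/(1+\theta_j)<1/(1+\theta_i)$. If $i$ leads, then $1+\theta_j\le3/2$ for $j\ne i$, so $\gamma_i\le3/2$. If $\theta_i\ge2$, the same inequality gives first $\theta_j<1/2$ for $j\ne i$, and then that $i$ leads. So if no index leads, every $\theta_j$ is below $2$, and $\sum_j\theta_j\le3$ by \eqref{eq:heights}. This proves (i).

Put $d_j=|\omega_j-\omega_j'|$ and $\kappa_j=\sqrt{\theta_j\theta_j'}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
(1+\kappa_i)\sum_{j\ne i}\kappa_j\le\sqrt{\gamma_i\gamma_i'}.
\end{equation}
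Let $D=|p-p'|+\sum_j\kappa_jd_j$. By Lemma \ref{lem:pick}(i) and Proposition \ref{prop:sub}, we have $(1+\kappa_j)d_j\le D$ for all $j$, and $|F_S(p)-F_S(p')|\le D$. Therefore
\[
\frac{D}{1+\kappa_i}\le|p-p'|+D\sum_{j\ne i}\kappa_j.
\]
Under the hypothesis of (ii), this and \eqref{eq:cs} yield $D\le2(1+\kappa_i)|p-p'|$. The first quantity in (ii) is at most $D\sum_{j\ne i}\kappa_j$, so (ii) follows.

Under the hypothesis of (iii), $\kappa_j\le1/2$ for $j\ne i$. Since $F_S=\omega_j+h_j(\omega_j)$, we get $d_j\le2|F_S(p)-F_S(p')|\le2(1+\kappa_i)d_i$. Hence
\[
|p-p'|\le d_i+\sum_{j\ne i}\kappa_jd_j\le\bigl(1+2\sqrt{\gamma_i\gamma_i'}\bigr)d_i\le4d_i.\qedhere
\]
\end{proof}

\subsection{The comparison measure and the key estimates}

We treat the two main theorems together. In each case we specify a set $I$ of indices and two functions $W,R$ on $\HH$.

\emph{Case} I. All of $x_1,\dots,x_n$ are normal. We take $I=\{1,\dots,n\}$, $W=\Theta_S$ and $R=|F_S|$. We also write $\omega_0=F_S$.

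\emph{Case} II. Here $n=2$, $x_1=x$ is normal, and $x_2=y$ satisfies $\|y\|\le1$. We take $I=\{1\}$, $W=T_S$ and $R\equiv1$.

In both cases $\mu_i$ is the law of $x_i$ for $i\in I$. The function $W$ measures how strongly the summands interact. For a constant $\eps\in(0,1/2)$, define
\[
\eta(z)=\sup\{(s-|z-z'|)^+:W(z',s)\ge\eps\},\qquad\D=\{(z,s)\in\HH:s\ge\eta(z)\},
\]
where the supremum of the empty set is zero.

\begin{proposition}\label{prop:region}
If $\eps$ is sufficiently small, the following statements hold.
\begin{enumerate}
\item[(i)] The function $\eta$ is finite and $1$-Lipschitz, $W\le\eps$ on $\D$, and $W(z,\eta(z))\ge\eps/3$ whenever $\eta(z)>0$.
\item[(ii)] For $i\in I$, we have $\gamma_i\le1/200$ and $T_i(\omega_i)\le2/R^2$ on $\D$.
\item[(iii)] For $i\in I$, and also for $i=0$ in Case I, the map $p\mapsto\omega_i(p)-p$ is $\frac1{100}$-Lipschitz on $\D$, and its height at $(z,s)\in\D$ lies in $[0,s/100]$.
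\end{enumerate}
\end{proposition}

We fix such an absolute constant $\eps$. The maps in (iii) extend continuously to the closure of $\D$, and we put
\[
\psi_i(z)=\omega_i(z,\eta(z))_\hor.
\]
Then $\psi_i-\mathrm{id}$ is $\frac1{50}$-Lipschitz. So $\psi_i$ is a bi-Lipschitz bijection of $\C$ whose Jacobian is positive almost everywhere. For $(z,s)\in\D$ and $w\in\C$,
\begin{equation}\label{eq:psi}
|\omega_i(z,s)-(\psi_i(z),s)|\le s/50,\qquad|\omega_i(z,s)-\psi_i(w)|^2\asymp|z-w|^2+s^2.
\end{equation}
We shall compare $\mu_S$ with the finite measure
\[
\nu^*(E)=\sum_{i\in I}\mu_i(\psi_i(E))
\]
on the open set $\Omega$, where $\Omega=\{z:\psi_0(z)\ne0\}$ in Case I and $\Omega=\C$ in Case II.

\begin{definition}
A point $(z,t)\in\HH$ is \emph{$\delta$-quiet} if $W(z,t)\le\delta$ and, in Case I, also $t\le\delta R(z,t)$.
\end{definition}

Lemma \ref{lem:pick}(i) and (ii) show that quietness spreads to nearby points. If $(z,t)$ is $\delta$-quiet with $\delta$ sufficiently small, $|z'-z|\le3000t$ and $t\le t'\le8t$, then
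\begin{equation}\label{eq:spread}
(z',t')\text{ is }C\delta\text{-quiet},\qquad R(z',t')\asymp R(z,t).
\end{equation}

The first key estimate says that $W$ can grow along a vertical descent only because of nearby mass.

\begin{theorem}\label{thm:gauge}
Let $(z,t)$ be $\delta$-quiet with $\delta$ sufficiently small, and put $R=R(z,t)$. Then $\eta(z)<t$ and
\begin{equation}\label{eq:mass}
R^2\nu^*(B(z,8t))\le C\delta t^2.
\end{equation}
For positive $s\in[\eta(z),t]$, we have $R(z,s)\asymp R$ and
\begin{equation}\label{eq:gauge}
W(z,s)\le C\delta+CR^2\int_{B(z,t)}\frac{d\nu^*(w)}{|z-w|^2+s^2}.
\end{equation}
\end{theorem}

The second is the conservation law. Its error involves only derivatives of the test function, and is controlled by the mass near their support.

\begin{theorem}\label{thm:flux}
There are nonnegative, locally integrable functions $u,v$ on $\Omega$ such that for all real $\phi\in C_c^\infty(\Omega)$,
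\begin{equation}\label{eq:flux}
\Bigl|\int\phi\,d\mu_S-\int\phi\,d\nu^*\Bigr|\le\int\bigl(|\nabla\phi|\,v+|\Delta\phi|\,u\bigr).
\end{equation}
If $(z,t)$ is $\delta$-quiet with $\delta$ sufficiently small, then $B(z,2t)\subset\Omega$ and
\begin{equation}\label{eq:local}
\int_{B(z,2t)}\Bigl(\frac vt+\frac u{t^2}\Bigr)\le C\delta^{1/4}\,\nu^*(B(z,8t)).
\end{equation}
\end{theorem}

\section{One large jump and Weyl's inequality}\label{sec:matching}

In this section we assume Proposition \ref{prop:region} and Theorems \ref{thm:gauge} and \ref{thm:flux}. The error in \eqref{eq:local} is measured on a disc of radius $8t$, which may carry far more mass than the disc of radius $t$. We first overcome this by selecting a better disc.

\begin{lemma}\label{lem:lower}
If $(z_0,t)$ is $\delta$-quiet with $\delta$ sufficiently small, then
\[
\mu_S(B(z_0,18t))\ge\tfrac12\nu^*(B(z_0,t)).
\]
\end{lemma}

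\begin{proof}
We may assume that $\nu^*(B(z_0,t))>0$. Call $B(z,a)$ \emph{doubling} if $\nu^*(B(z,8a))\le4000\,\nu^*(B(z,a))$. The disc $B(z,8a)$ is covered by at most $2000$ discs of radius $a/2$ with centers in it. If $B(z,a)$ is not doubling, one of these has at least twice the mass of $B(z,a)$. Start from $B(z_0,t)$ and repeat this step. As $\nu^*$ is finite, we arrive at a doubling disc $B(z,a)$ with
\[
a\le t,\qquad|z-z_0|\le16t,\qquad\nu^*(B(z,a))\ge\nu^*(B(z_0,t)).
\]

Put $R=R(z,t)$. By \eqref{eq:spread} and \eqref{eq:mass}, there is $\kappa=C\delta$ such that the function
\[
f(s)=R^2\nu^*(B(z,s))-\kappa s^3/t
\]
is negative on $[t,8t]$. It is right continuous and upper semicontinuous. If $f<0$ on $[a,t]$, put $b=a$. Otherwise let $b$ be the largest point of $[a,t]$ with $f(b)\ge0$. In the latter case $f(8b)<0\le f(b)$, so the mass of $B(z,8b)$ is at most $512$ times that of $B(z,b)$. In both cases, therefore, $B(z,b)$ is doubling, $b\ge a$, and $f\le0$ on $[b,t]$. Summing over dyadic annuli gives
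\[
R^2\int_{B(z,t)}\frac{d\nu^*(w)}{|z-w|^2+b^2}\le C\delta.
\]
By \eqref{eq:gauge}, $W(z,s)\le C\delta<\eps/3$ for $s=\max(b,\eta(z))$. Proposition \ref{prop:region}(i) then rules out $s=\eta(z)$. So $s=b$, and $(z,b)$ is $C\delta$-quiet.

Apply Theorem \ref{thm:flux} to a smooth cutoff which equals one on $B(z,b)$ and is supported in $B(z,2b)$. Since $B(z,b)$ is doubling,
\[
\mu_S(B(z,2b))\ge\nu^*(B(z,b))-C\delta^{1/4}\nu^*(B(z,8b))\ge\tfrac12\nu^*(B(z,b)).
\]
Finally, $B(z,2b)\subset B(z_0,18t)$.
\end{proof}

\begin{proposition}\label{prop:match}
Let $E$ be a nonempty proper Borel subset of $\C$, and let $t>0$. Suppose that $E^{3000t}\subset\Omega$ and that $(z,t)$ is $\delta$-quiet for every $z\in\partial E$, with $\delta$ sufficiently small. Then
\[
\mu_S(E^{2t})\le\nu^*(E^{3000t}),\qquad\nu^*(E^{2t})\le\mu_S(E^{3000t}).
\]
\end{proposition}

\begin{proof}
Put $d=\dist(\cdot,E)$. Let $\phi$ be the convolution of $\min\{1,(2-d/(1000t))^+\}$ with a standard mollifier supported in $B(0,t)$. Then $0\le\phi\le1$, $\phi=1$ where $d\le999t$, and $\phi=0$ where $d\ge2001t$. Also $|\nabla\phi|\le1/(1000t)$ and $|\Delta\phi|\le C/t^2$. Choose a maximal $t$-separated set $\{z_k\}$ in $\Sigma=\{999t\le d\le2001t\}$, and put
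\[
m=\sum_k\nu^*(B(z_k,8t))<\infty.
\]
By \eqref{eq:spread}, all the points $(z_k,t)$ and $(z_k,8t)$ are $C\delta$-quiet. So \eqref{eq:local} gives $\int_\Sigma(v/t+u/t^2)\le C\delta^{1/4}m$.

The inequality \eqref{eq:flux} applies to $\phi$ even if its support is unbounded. To see this, fix a sufficiently small $a>0$. By Lemma \ref{lem:pick}(iii) in Case I, and by $W\le s^{-2}$ in Case II, the points $(z,a|z|)$ are $2a$-quiet for all large $|z|$. Covering an annulus by a bounded number of discs, we get from \eqref{eq:local}, for large $r$,
\[
\int_{r\le|z|\le2r}\Bigl(\frac vr+\frac u{r^2}\Bigr)\le C_a\,\overline{\nu^*}(r/2)\longrightarrow0.
\]
Multiply $\phi$ by a smooth cutoff at radius $r$ and let $r\to\infty$ in \eqref{eq:flux}. The terms containing derivatives of the cutoff tend to zero, by the last display and because $\int_\Sigma u<\infty$. Hence
\begin{equation}\label{eq:shell}
\Bigl|\int\phi\,d\mu_S-\int\phi\,d\nu^*\Bigr|\le C\delta^{1/4}m.
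\end{equation}

The discs $B_k=B(z_k,144t)$ have bounded overlap and lie in $V=E^{3000t}\setminus E^{2t}$. By Lemma \ref{lem:lower}, both $\mu_S(B_k)$ and $\nu^*(B_k)$ are at least $\frac12\nu^*(B(z_k,8t))$. Moreover $|\phi-\phi(z_k)|<1/6$ on $B_k$, so one of $\phi$ and $1-\phi$ is at least $1/3$ throughout $B_k$. It follows that
\[
\int_V\phi\,d\mu_S+\int_V(1-\phi)\,d\nu^*\ge cm.
\]
Together with \eqref{eq:shell}, this gives
\[
\nu^*(E^{3000t})-\mu_S(E^{2t})=\int\phi\,d(\nu^*-\mu_S)+\int_V\phi\,d\mu_S+\int_V(1-\phi)\,d\nu^*\ge(c-C\delta^{1/4})m\ge0.
\]
The same computation with the two measures interchanged proves the other inequality.
\end{proof}

It remains to find quiet points.

\begin{lemma}\label{lem:quiet}
In Case I let $M$ be sufficiently large, $|z|=r$, $\lambda(r)\le\rho\le r/M^2$ and $t=M\rho>0$. Then $(z,t)$ is $(C/M)$-quiet, and $|\psi_i(z)-z|\le t$ for $0\le i\le n$.
\end{lemma}

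\begin{proof}
Let $b_i$ and $e_i$ be the integrals of $w$ and $|w|^2$ over $\{|w|\le r/2\}$ with respect to $\mu_i$. Put
\[
\pi_i=\overline{\mu_i}(r/2),\qquad\beta_i=|b_i|+e_i/r+r^2\pi_i/t,
\]
so that $\sum_i\beta_i\le2\rho$. Consider the compact convex set $Q=\{q:|q-z|\le r/4,\ q_\perp\ge t\}$. For $q\in Q$, expand $\iota(q-w)$ to second order in $w$ when $|w|\le r/2$, and use $|\iota(q-w)|\le1/t$ otherwise. This gives $|g_i(q)-\iota(q)|\le C\beta_i/r^2$. By \eqref{eq:inversion}, $|F_i(q)|\asymp r$ and $|h_i(q)|\le C\beta_i$. Next, \eqref{eq:variance} with $a=0$ gives $\Theta_i(q)\le C(e_i/r^2+r^2\pi_i/t^2)$. Thus
\[
\sum_i\sup_Q|h_i|\le C\rho,\qquad\sum_i\sup_Q\Theta_i\le C/M^2.
\]
For $p=(z,t)$, the right side of \eqref{eq:system} therefore maps $Q^n$ into itself. By Brouwer's theorem and uniqueness, $\omega_i(p)\in Q$ for $1\le i\le n$. So $|\omega_i(p)-p|\le C\rho$ for $0\le i\le n$, and $W(p)\le C/M^2$ by \eqref{eq:thetas}. Since $R(p)\ge r/2\ge Mt/2$, the point $p$ is $(C/M)$-quiet. It lies in $\D$ by Theorem \ref{thm:gauge}, and \eqref{eq:psi} gives $|\psi_i(z)-z|\le C\rho+t/50\le t$.
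\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jump}]
We may assume that $E$ is nonempty. Fix a sufficiently large $M>4000$, and put $K=M^2$ and $t=M\rho$. Lemma \ref{lem:quiet} applies at every point of $\partial E$. Since $\psi_i-\mathrm{id}$ is $\frac1{50}$-Lipschitz,
\[
|\psi_i(z)-z|\le t+\tfrac1{50}\dist(z,\partial E)\qquad(z\in\C,\ 0\le i\le n).
\]
The signed distance to $\partial E$ is $1$-Lipschitz, so this implies
\[
E\subset\psi_i(E^{2t}),\qquad\psi_i(E^{3000t})\subset E^{4000t}.
\]
As $0\notin E$, we have $\dist(0,E)=\dist(0,\partial E)\ge K\rho>4000t$. The second inclusion with $i=0$ then shows that $E^{3000t}\subset\Omega$. Proposition \ref{prop:match} gives
\[
\mu_S(E)\le\nu^*(E^{3000t})\le\nu(E^{4000t}),\qquad\nu(E)\le\nu^*(E^{2t})\le\mu_S(E^{3000t}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weyl}]
The case $y=0$ is trivial. By scaling we may take $\|y\|=1$, which is Case II. Since $W(z,t)\le t^{-2}$, Proposition \ref{prop:match} applies to every nonempty proper Borel set once $t$ is a sufficiently large absolute constant. We show in \eqref{eq:caseII} below that $|\psi_1(z)-z|\le C$ for all $z$. Hence $\mu_x(E)\le\mu_{x+y}(E^K)$ for all Borel sets $E$, with $K$ absolute. By Strassen's theorem \cite{Str}, this inequality for two probability measures yields a coupling supported on $\{|z-z'|\le K\}$.
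\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:general}]
Recall that $\lambda(r)=o(r)$. For (i), apply Theorem \ref{thm:jump} with $\rho=ar/K$ to the sets $\{|z|>r\}$ and $\{|z|>(1+a)r\}$. For (ii), let $E$ be a relatively compact Borel subset of $\C\setminus\{0\}$, and let $0<a<\dist(0,E)$. For large $r$ the theorem gives $\mu_S(rE)\le\nu(rE^a)$ and $\nu(rE)\le\mu_S(rE^a)$. The portmanteau theorem now applies. For (iii), apply the theorem to the centered elements $x_i-m_i$, for which $\lambda(r)\to0$, and translate by $\sum_im_i$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:subexp}]
Case (i) follows from Corollary \ref{cor:general}(i). In case (ii), Corollary \ref{cor:general}(iii) gives $n\overline\mu(r+b)\le\overline{\mu_{S_n}}(r)\le n\overline\mu(r-b)$ for all large $r$, with $b$ depending only on $n$ and $\mu$. This suffices. For a centered law, Chebyshev's inequality gives
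\[
\lambda(r)\le3n\sigma^2/r+2\sigma\sqrt n\le5\sigma\sqrt n\qquad(r\ge\sigma\sqrt n).
\]
So \eqref{eq:uniform} follows from Theorem \ref{thm:jump} with $\rho=5\sigma\sqrt n$.
\end{proof}

\section{The region of weak interaction}\label{sec:region}

We now prove Proposition \ref{prop:region} and Theorem \ref{thm:gauge}. Case II requires the behavior at infinity of the transforms of a bounded operator.

\begin{lemma}\label{lem:bounded}
Let $\|y\|\le1$. There is an absolute constant $c_0>0$ such that $\hat g(\xi)=g_y(\iota(\xi))$ and $\hat h(\xi)=h_y(\iota(\xi))$ extend smoothly to the ball $\{|\xi|\le c_0\}$ of $\R^3$, with $C^2$ norms at most $C$. On this ball,
\[
\hat g(0)=0,\qquad\|D\hat g-\mathrm{id}\|\le\tfrac12,\qquad|\hat h_\perp|\le C|\xi_\perp|,
\]
and there is a smooth function $\Phi$ such that
\begin{equation}\label{eq:exact}
\bigl|\overline{\hat g_\hor}\,d\hat h_\hor-d\Phi\bigr|\le C|\xi_\perp|.
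\end{equation}
\end{lemma}

\begin{proof}
For $q=\iota(\xi)$, the matrix $b=\mathbf q^{-1}$ is real-linear in $\xi$ and has norm $|\xi|$. With $N=\E[(1-b\mathbf y)^{-1}]$, we have
\[
\mathbf g^*=Nb,\qquad\mathbf h=-\E[\mathbf y(1-b\mathbf y)^{-1}]N^{-1}.
\]
These power series give the extensions, the $C^2$ bounds and the assertions on $\hat g$. The formula defining $g_y$ remains valid for large $q$ of any height. It shows that $\hat g_\hor$ and $\hat h_\hor$ are even in $\xi_\perp$, while $\hat h_\perp$ is odd. This bounds $\hat h_\perp$.

For $q=(\zeta,0)$ we have $\overline{g_\hor}=\tau((\zeta-y)^{-1})$ and $h_\hor=1/\overline{g_\hor}-\zeta$. Both are holomorphic in $1/\zeta=\overline{\xi_\hor}$. So the restriction of the form $\overline{\hat g_\hor}\,d\hat h_\hor$ to the disc $\xi_\perp=0$ has a primitive $\Phi$. Extend $\Phi$ to be independent of $\xi_\perp$. Then \eqref{eq:exact} follows from the $C^2$ bounds, since $\partial\hat h_\hor/\partial\xi_\perp$ vanishes at $\xi_\perp=0$.
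\end{proof}

In particular, there is an absolute constant $C_0$, independent of $\eps$, such that
\begin{equation}\label{eq:thetay}
\Theta_y(q)\le C/|q|^2\le\tfrac12\qquad(|q|\ge C_0).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:region}]
Suppose that $0<a<\eta(z)$. Then $W(z',s)\ge\eps$ at some point with $s-|z-z'|>a$. Lemma \ref{lem:pick}(ii) gives $W(z,a)\ge W(z,s)\ge\eps/3$. Since $W(z,a)\to0$ as $a\to\infty$, the number $\eta(z)$ is finite. Letting $a\uparrow\eta(z)$ gives the lower bound in (i). The rest of (i) follows from the definition of $\eta$ and the continuity of $W$.

Consider Case I. On $\D$ we have $\sum_j\theta_j\le\eps$. Hence $\gamma_i\le2\eps$ and $T_i(\omega_i)=(1+\theta_i)/R^2\le2/R^2$. The height of $\omega_i(z,s)$ lies between $s$ and $F_S(z,s)_\perp\le(1+\eps)s$. The Lipschitz bounds follow from Lemma \ref{lem:stability}(ii) for $i\in I$, and from Lemma \ref{lem:pick}(i) for $i=0$.

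Consider Case II, and put $\xi=\iota(\omega_2)$. On $\D$ we have $|g_S|\le\sqrt\eps$. Whenever $|\xi|\le c_0$, we have $g_S=\hat g(\xi)$, and thus $|\xi|\le2|g_S|\le2\sqrt\eps<c_0$ if $\eps$ is small. At large heights $|\xi|\le1/s<c_0$. By continuity along vertical rays, $|\xi|\le2|g_S|$ throughout $\D$. Since $(\omega_2)_\perp\le(F_S)_\perp$, we obtain at $p=(z,s)\in\D$
\begin{equation}\label{eq:caseII}
|\xi|\le2|g_S|,\qquad\xi_\perp\le4(g_S)_\perp\le4\eps s,\qquad\omega_1-p=\hat h(\xi),\qquad|\omega_1-p|\le C.
\end{equation}
So the height of $\omega_1-p$ is at most $C\eps s$. Also $T_1(\omega_1)(\omega_1)_\perp=(g_S)_\perp=sW$, which gives $T_1(\omega_1)\le\eps$. By \eqref{eq:thetay}, $\theta_2\le C|g_S|^2$. Hence
\[
\gamma_1=T_1(\omega_1)|g_S|^{-2}\theta_2\le C\eps.
\]
These constants do not depend on $\eps$. Taking $\eps$ small and applying Lemma \ref{lem:stability}(ii) completes the proof.
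\end{proof}

We record two further facts about Case II. First, $g_S$ is $\eps$-Lipschitz on $\D$ by Lemma \ref{lem:pick}(i), so $\xi=\hat g^{-1}(g_S)$ is $2\eps$-Lipschitz there. Second, \eqref{eq:psi} gives
\begin{equation}\label{eq:WII}
W(z,s)\asymp T_1(\omega_1(z,s))\asymp\int\frac{d\nu^*(w)}{|z-w|^2+s^2}\qquad((z,s)\in\D).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gauge}]
If $\eta(z)\ge t$, then $W(z,t)\ge W(z,\eta(z))\ge\eps/3$, which is impossible for small $\delta$. In Case II the remaining assertions follow at once from \eqref{eq:WII}.

In Case I, $F_S$ is $2$-Lipschitz on $\D$ and $t\le\delta R$, so $R(z,s)\asymp R$. Fix $i\in I$. Put $q=\omega_i(z,s)$, $q'=\omega_i(z,t)$ and $a=h_i(q')$. Then $|q'+a|=R$ and $|q-q'|\le2t$, so $|q+a|\asymp R\asymp|F_i(q)|$. By \eqref{eq:variance},
\[
\Theta_i(q')=\int\frac{|w+a|^2}{|q'-w|^2}\,d\mu_i(w),\qquad\Theta_i(q)\le C\int\frac{|w+a|^2}{|q-w|^2}\,d\mu_i(w).
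\]
If $w\in\psi_i(B(z,8t))$, then $|q'-w|\asymp t$ by \eqref{eq:psi}, and hence $|w+a|\asymp R$. Summing the first formula over $i$ and using \eqref{eq:thetas} proves \eqref{eq:mass}.

If $w\notin\psi_i(B(z,t))$, then $|q-w|\asymp|q'-w|$. Such points contribute at most $C\Theta_i(q')$ to the second integral. On $\psi_i(B(z,t))$ we use $|w+a|\le CR$ and \eqref{eq:psi}. Summing over $i$ and using \eqref{eq:thetas} proves \eqref{eq:gauge}.
\end{proof}

\section{Relationship between the Brown measure and the Cauchy transforms}\label{sec:flux}

This section proves Theorem \ref{thm:flux}. For a law $\mu$ on $\C$, let $G_\mu(\zeta)=\int(\zeta-w)^{-1}\,d\mu(w)$. The integral converges absolutely for almost every $\zeta$. We begin by comparing it with the transforms at a point above $\zeta$. The factor $\Theta$ in the second estimate is what makes our constants independent of $n$.

\begin{lemma}\label{lem:cauchy}
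Let $g,F,h,T,\Theta$ be the transforms at $q=(\zeta,s)\in\HH$ of a normal element with law $\mu$. Suppose that $J=\int_{B(\zeta,s)}|\zeta-w|^{-1}\,d\mu(w)$ is finite. Then
\[
|G_\mu(\zeta)-\overline{g_\hor}|\le sT+J.
\]
If moreover $\Theta\le1$ and $|F|\ge4s$, then
\[
|G_\mu(\zeta)-1/F_\hor|\le C\Theta s|F|^{-2}+4J.
\]
\end{lemma}

\begin{proof}
For $V=\iota(q-w)$ we have $(\zeta-w)^{-1}=\overline{V_\hor}+V_\perp^2/V_\hor$, and the $\mu$-mean of $V$ is $g$. Thus
\[
G_\mu(\zeta)-\overline{g_\hor}=\int\frac{V_\perp^2}{V_\hor}\,d\mu=\int\frac{s^2\,d\mu(w)}{|q-w|^2(\zeta-w)}.
\]
Splitting at $|\zeta-w|=s$ proves the first estimate.

Under the further hypotheses $F_\perp\le2s\le|F|/2$. So $a=F_\perp/F_\hor=g_\perp/g_\hor$ satisfies $|a|\le4s/|F|\le1$. Since $1/F_\hor=\overline{g_\hor}+g_\perp^2/g_\hor$, expanding the square shows that
\[
G_\mu(\zeta)-\frac1{F_\hor}=\int\frac{(V_\perp-aV_\hor)^2}{V_\hor}\,d\mu=\int\frac{(s-a(\zeta-w))^2}{|q-w|^2(\zeta-w)}\,d\mu(w).
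\]
The disc $B(\zeta,s)$ contributes at most $4J$. Outside it we use $s-a(\zeta-w)=a(w+h_\hor)-h_\perp$, where $h_\perp=s\Theta$. By the equality case of \eqref{eq:variance}, this part is at most $2s^{-1}(|a|^2\Theta+s^2\Theta^2T)$. As $T=(1+\Theta)|F|^{-2}$, the second estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
We divide the argument into five steps.

\emph{Step} 1: \emph{the conservation law.} For $z\in\Omega$, let $g(z)$ be the value of $g_S$ at $(z,\eta(z))$. If $\eta(z)=0$, this means the limit from within $\D$. It exists because $F_S$ is Lipschitz on $\D$ in Case I, and $g_S$ is Lipschitz on $\D$ in Case II. Put
\[
\ell(z)=L_S(z,\eta(z)),\qquad u(z)=\ell(z)-L_S(z,0)=\int_0^{\eta(z)}g_S(z,s)_\perp\,ds.
\]
Approximating $\ell$ by $L_S(z,\eta(z)+a)$ with $a\downarrow0$, we see that $\ell$ is locally Lipschitz on $\Omega$, with $\nabla\ell=g_\hor+g_\perp\nabla\eta$ almost everywhere. So $u$ is nonnegative and locally integrable, and for $\phi\in C_c^\infty(\Omega)$,
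\begin{equation}\label{eq:green}
2\pi\int\phi\,d\mu_S=-\int\nabla\phi\cdot(g_\hor+g_\perp\nabla\eta)-\int u\,\Delta\phi.
\end{equation}

Write $G_i=G_{\mu_i}$. Define a complex $1$-form on $\Omega$, with locally integrable coefficients, by
\[
\beta=\sum_{i=1}^nG_i(\psi_i)\,d\psi_i-(n-1)\frac{d\psi_0}{\psi_0}\quad\text{(Case I)},\qquad
\beta=G_1(\psi_1)\,d\psi_1-d(\Phi\circ\xi)\quad\text{(Case II)}.
\]
Here $\xi$ is evaluated at $(z,\eta(z))$, so that $\Phi\circ\xi$ is Lipschitz. A bi-Lipschitz change of variables in the Cauchy--Pompeiu formula gives
\[
\int d\phi\wedge\frac{d\psi_j}{\psi_j-w}=-2\pi i\,\phi(\psi_j^{-1}(w)).
\]
In Case I, $\phi$ vanishes at $\psi_0^{-1}(0)$. In Case II the exact form contributes nothing. So Fubini's theorem yields $\int d\phi\wedge\beta=-2\pi i\int\phi\,d\nu^*$ in both cases. On the other hand,
\[
\Im\int d\phi\wedge\overline{g_\hor}\,dz=\int\nabla\phi\cdot g_\hor.
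\]
Comparing with \eqref{eq:green}, we obtain \eqref{eq:flux} with
\[
v=g_\perp+|\overline{g_\hor}\,dz-\beta|.
\]

\emph{Step} 2: \emph{the height of the graph.} Let $(z_1,t)$ be $\delta$-quiet, with $\delta$ sufficiently small. Put
\[
B=B(z_1,2t),\qquad R=R(z_1,t),\qquad m=\nu^*(B(z_1,8t)).
\]
By \eqref{eq:spread}, Theorem \ref{thm:gauge} applies at $(z,t)$ for every $z\in B$. Thus $\eta(z)<t$ and $R(z,\eta(z))\asymp R$. In Case I, the vector $F_S(z,\eta(z))$ has length at least $ct/\delta$ and height at most $2t$. So $|\psi_0(z)|\asymp R$, and $B\subset\Omega$.

If $z\in B$ and $\eta(z)>0$, then \eqref{eq:gauge} and Proposition \ref{prop:region}(i) give
\begin{equation}\label{eq:etabound}
R^{-2}\le C\int_{B(z,t)}\frac{d\nu^*(w)}{|z-w|^2+\eta(z)^2}.
\end{equation}
In particular $\eta(z)^2\le CR^2m$. By \eqref{eq:mass}, $\eta\le\bar\eta$ on $B$, where $\bar\eta=C\sqrt\delta\,t$. Multiply \eqref{eq:etabound} by $\eta(z)$, use
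\[
\frac{\eta(z)}{|z-w|^2+\eta(z)^2}\le\bar\eta^{1/2}|z-w|^{-3/2},
\]
and integrate over $z\in B$. This gives
\begin{equation}\label{eq:etaint}
\int_B\frac{\eta}{R^2}\le C\sqrt{\bar\eta t}\,m\le C\delta^{1/4}tm.
\end{equation}

\emph{Step} 3: \emph{the estimate for $v$.} We claim that for almost every $z\in B$,
\begin{equation}\label{eq:vpoint}
v(z)\le\frac{C\eta(z)}{R^2}+C\int_{B(z,2\eta(z))}\frac{d\nu^*(w)}{|z-w|}.
\end{equation}
In both cases $g_\perp\le C\eta/R^2$. In Case I, \eqref{eq:sub} gives $z=\sum_{i=1}^n\psi_i-(n-1)\psi_0$. Hence
\[
\overline{g_\hor}\,dz-\beta=\Bigl(\overline{g_\hor}-\frac1{\psi_0}\Bigr)dz+\sum_{i=1}^n\Bigl(\frac1{\psi_0}-G_i(\psi_i)\Bigr)d\psi_i.
\]
The first coefficient has modulus $(F_S)_\perp^2/(|\psi_0||F_S|^2)\le C\eta/R^2$. If $\eta(z)>0$, apply the second estimate of Lemma \ref{lem:cauchy} at each point $\omega_i(z,\eta(z))$. Since $\sum_i\theta_i\le\eps$, summing over $i$ gives \eqref{eq:vpoint}.

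In Case II we have $\psi_1=z+\hat h_\hor(\xi)$ and $g=\hat g(\xi)$. Thus $\overline{g_\hor}\,dz-\beta$ equals $(\overline{g_\hor}-G_1(\psi_1))\,d\psi_1$ minus the pullback by $\xi$ of the form in \eqref{eq:exact}. That pullback is bounded by $C\eta$, by \eqref{eq:caseII} and the Lipschitz bound on $\xi$. If $\eta(z)>0$, the first estimate of Lemma \ref{lem:cauchy} gives \eqref{eq:vpoint}.

If $\eta(z)=0$, then in either case $T_i(\omega_i(z,s))$ stays bounded as $s\downarrow0$, for $i\in I$. So the functions $w\mapsto\iota(\omega_i(z,s)-w)$ are bounded in $L^2(\mu_i)$. Uniform integrability gives $G_i(\psi_i(z))=\overline{g_\hor}$, and the formulas above show that $v(z)=0$. This proves the claim.

Integrating \eqref{eq:vpoint} and using \eqref{eq:etaint}, we obtain
\begin{equation}\label{eq:vint}
\int_Bv\le C\delta^{1/4}tm+C\bar\eta m\le C\delta^{1/4}tm.
\end{equation}

\emph{Step} 4: \emph{the estimate for $u$.} Let $z\in B$ and $0<s<\eta(z)$. Put $p=(z,s)$ and $p'=(z,\eta(z))$. Recall that $\gamma_i(p')\le1/200$ for $i\in I$.

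Suppose first that we are in Case I and that no index leads at $p$. Lemma \ref{lem:stability}(i) and (ii) give $|F_S(p)-F_S(p')|\le C\eta(z)$. So $F_S(p)$ has length comparable to $R$ and height at most $C\eta(z)$. Therefore $g_S(p)_\perp\le C\eta(z)/R^2$.

Next suppose, in either case, that some $i\in I$ leads at $p$. The same lemma gives $|\omega_i(p)-\omega_i(p')|\le2\eta(z)$, and so $\omega_i(p)_\perp\le4\eta(z)$. By subordination,
\[
g_S(p)_\perp=\int\frac{\omega_i(p)_\perp}{|\omega_i(p)-w|^2}\,d\mu_i(w).
\]
The points with $|\omega_i(p')-w|>4\eta(z)$ contribute at most $16\eta(z)T_i(\omega_i(p'))\le C\eta(z)/R^2$. The other points lie in $\psi_i(B(z,5\bar\eta))$. Hence
\begin{equation}\label{eq:lead}
g_S(p)_\perp\le\frac{C\eta(z)}{R^2}+\int_{\psi_i(B(z,5\bar\eta))}\frac{d\mu_i(w)}{|\omega_i(z,s)-w|}.
\end{equation}
Fix $s,i$ and $w$. Let $Z$ be the set of $z\in B$ such that $i$ leads at $(z,s)$ and $w\in\psi_i(B(z,5\bar\eta))$. It has area at most $C\bar\eta^2$, and it is empty unless $w\in\psi_i(B(z_1,8t))$. By Lemma \ref{lem:stability}(iii), the subset of $Z$ where $|\omega_i(z,s)-w|\le a$ has diameter at most $8a$. Consequently
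\[
\int_Z\frac1{|\omega_i(z,s)-w|}\le C\int_0^\infty\frac{\min(a^2,\bar\eta^2)}{a^2}\,da\le C\bar\eta.
\]
Integrate this with respect to $\mu_i$, sum over $i\in I$, and integrate over $0<s<\bar\eta$. With \eqref{eq:etaint} and \eqref{eq:lead}, we get
\begin{equation}\label{eq:uint}
\int_{B\setminus X}u\le C\bar\eta\int_B\frac\eta{R^2}+C\bar\eta^2m\le C\delta^{1/4}t^2m.
\end{equation}
Here $X$ is empty in Case I. In Case II it is the set of $z\in\C$ such that the index $1$ fails to lead at $(z,s)$ for some $s<\eta(z)$. Together with \eqref{eq:vint}, this finishes Case I.

\emph{Step} 5: \emph{the exceptional set in Case} II. Put $s_0=\eps^{-1/2}$. Since $W\le s^{-2}$, we have $\eta\le s_0$. We may assume that $\eps$ was chosen so that $s_0\ge4C_0$. Let $z\in X$, and take $p=(z,s)$ with $s<\eta(z)$ and $\theta_2>1/2$. Then $|\omega_2|\le C_0$ by \eqref{eq:thetay}. By \eqref{eq:heights}, $\theta_1\theta_2<1$, and so $\theta_1<2$.

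Let primes refer to $p'=(z,s_0)\in\D$, and use the notation $d_j,\kappa_j$ from the proof of Lemma \ref{lem:stability}. We have
\[
d_2\le s_0+\kappa_1d_1,\qquad d_1\le s_0+\kappa_2d_2,\qquad\kappa_1\kappa_2\le\sqrt{\theta_1'\theta_2'}\le\tfrac12.
\]
Therefore
\[
d_2\le2(1+\kappa_1)s_0\le2s_0\sqrt{3(1+\theta_1')}=2s_0\sqrt{3T_1(\omega_1')}\,|F_S(p')|.
\]
On the other hand, $|F_S(p')|\ge s_0\ge4C_0$, and $|\omega_2'|\ge|F_S(p')|/2$ by \eqref{eq:caseII}. So $d_2\ge|F_S(p')|/4$. It follows that $s_0^2T_1(\omega_1')\ge c$. In Case II, $\nu^*$ is a probability measure. Hence \eqref{eq:WII} yields absolute constants $C_1,c_1>0$ such that
\begin{equation}\label{eq:heavy}
\nu^*(B(z,C_1))\ge c_1\qquad(z\in X).
\end{equation}
In particular, $X$ is covered by at most $1/c_1$ discs $B(z,3C_1)$.

We next show that $\int_Xu\le C$. Fix one of these discs, with center $z$. Take a sufficiently large absolute constant $t_0\ge3C_1$, so that \eqref{eq:uint} applies at the $t_0^{-2}$-quiet point $(z,t_0)$ and $B(z,2t_0)\setminus X$ has area at least one. Then $u(z_2)\le C$ at some $z_2\in B(z,2t_0)$. The function $U=L_S(\cdot,s_0)-L_S(\cdot,0)$ satisfies $0\le u\le U\le u+1$, because $(g_S)_\perp\le\eps s$ on $\D$. The gradient of $L_S(\cdot,s_0)$ is $\eps$-Lipschitz, and $L_S(\cdot,0)$ is subharmonic. So the mean of $U$ over $B(z_2,3t_0)$ is at most $U(z_2)+C\le C$. This disc contains $B(z,3C_1)$, and the bound follows.

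Finally, suppose that $B$ contains a point $z\in X$. By \eqref{eq:spread}, \eqref{eq:WII} and \eqref{eq:heavy},
\[
C\delta\ge W(z,t)\ge\frac{c}{C_1^2+t^2}.
\]
For small $\delta$ this forces $t\ge C_1$ and $\delta t^2\ge c$. Then $m\ge c_1$ by \eqref{eq:heavy}, and so $\int_{B\cap X}u\le C\le C\delta t^2m$. Combining this with \eqref{eq:vint} and \eqref{eq:uint} proves \eqref{eq:local} in Case II.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMS} Belinschi, S. T., Mai, T. and Speicher, R. (2017). Analytic subordination theory of operator-valued free additive convolution and the solution of a general random matrix problem. \emph{J. Reine Angew. Math.} \textbf{732} 21--53.

\bibitem{BSS} Belinschi, S. T., \'Sniady, P. and Speicher, R. (2018). Eigenvalues of non-Hermitian random matrices and Brown measure of non-normal operators: Hermitian reduction and linearization method. \emph{Linear Algebra Appl.} \textbf{537} 48--83.

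\bibitem{BYZ} Belinschi, S., Yin, Z. and Zhong, P. (2024). The Brown measure of a sum of two free random variables, one of which is triangular elliptic. \emph{Adv. Math.} \textbf{441} 109562.

\bibitem{BZ} Bercovici, H. and Zhong, P. (2022). The Brown measure of a sum of two free nonselfadjoint random variables, one of which is $R$-diagonal. arXiv:2209.12379.

\bibitem{BDM} Bhatia, R., Davis, C. and McIntosh, A. (1983). Perturbation of spectral subspaces and solution of linear operator equations. \emph{Linear Algebra Appl.} \textbf{52/53} 45--67.

\bibitem{Biane} Biane, P. (1997). On the free convolution with a semi-circular distribution. \emph{Indiana Univ. Math. J.} \textbf{46} 705--718.

\bibitem{BL} Biane, P. and Lehner, F. (2001). Computation of some examples of Brown's spectral measure in free probability. \emph{Colloq. Math.} \textbf{90} 181--211.

\bibitem{Brown} Brown, L. G. (1986). Lidskii's theorem in the type II case. In \emph{Geometric Methods in Operator Algebras (Kyoto, 1983)}. Pitman Res. Notes Math. Ser. \textbf{123} 1--35.

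\bibitem{CCH} Chakrabarty, A., Chakraborty, S. and Hazra, R. S. (2018). Regular variation and free regular infinitely divisible laws. arXiv:1804.07119.

\bibitem{CKMYZ} Collins, B., Kitagawa, Y., Miyagawa, A., Yuan, W. and Zhong, P. (2026). Brown measures and spectral convergence for arbitrary GUE polynomials. arXiv:2611.12785.

\bibitem{HL} Haagerup, U. and Larsen, F. (2000). Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras. \emph{J. Funct. Anal.} \textbf{176} 331--367.

\bibitem{HS} Haagerup, U. and Schultz, H. (2007). Brown measures of unbounded operators affiliated with a finite von Neumann algebra. \emph{Math. Scand.} \textbf{100} 209--263.

\bibitem{HH} Hall, B. C. and Ho, C.-W. (2020). The Brown measure of the sum of a self-adjoint element and an imaginary multiple of a semicircular element. arXiv:2006.07168.

\bibitem{Han} Han, Y. (2026). Brown measure convergence for the spectrum of polynomials in Ginibre matrices. arXiv:2606.01664.

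\bibitem{HM} Hazra, R. S. and Maulik, K. (2013). Free subexponentiality. \emph{Ann. Probab.} \textbf{41} 961--988.

\bibitem{Ho} Ho, C.-W. (2020). The Brown measure of unbounded variables with free semicircular imaginary part. arXiv:2011.14222.

\bibitem{HZ} Ho, C.-W. and Zhong, P. (2022). Deformed single ring theorems. arXiv:2210.11147.

\bibitem{JN} Jarosz, A. and Nowak, M. A. (2006). Random Hermitian versus random non-Hermitian operators---unexpected links. \emph{J. Phys. A} \textbf{39} 10107--10122.

\bibitem{Kahan} Kahan, W. (1975). Spectra of nearly Hermitian matrices. \emph{Proc. Amer. Math. Soc.} \textbf{48} 11--17.

\bibitem{Kit} Kitagawa, Y. (2026). Integrability of freely infinitely divisible distributions and L\'evy measures. arXiv:2608.12188.

\bibitem{KS} Ko{\l}odziejek, B. and Szpojankowski, K. (2021). A phase transition for tails of the free multiplicative convolution powers. arXiv:2105.07836.

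\bibitem{LNSZ} Lehner, F., Nica, A., Szpojankowski, K. and Zhong, P. (2025). On the Brown measure of $x+iy$, with $x,y$ selfadjoint and $y$ free Poisson. arXiv:2512.23528.

\bibitem{Nag} Nagaev, S. V. (1979). Large deviations of sums of independent random variables. \emph{Ann. Probab.} \textbf{7} 745--789.

\bibitem{Sn} \'Sniady, P. (2002). Random regularization of Brown spectral measure. \emph{J. Funct. Anal.} \textbf{193} 291--313.

\bibitem{ST} Sodin, M. and Tsirelson, B. (2010). Uniformly spread measures and vector fields. \emph{J. Math. Sci.} \textbf{165} 491--497.

\bibitem{Str} Strassen, V. (1965). The existence of probability measures with given marginals. \emph{Ann. Math. Statist.} \textbf{36} 423--439.

\bibitem{Zhong} Zhong, P. (2021). Brown measure of the sum of an elliptic operator and a free random variable in a finite von Neumann algebra. arXiv:2108.09844.

\end{thebibliography}

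\end{document}
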